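\documentclass[11pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,xcolor}
\usepackage[colorlinks=true,linkcolor=red!70!black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\arsinh}{\mathrm{arsinh}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\zd}{z_{\min}}
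\newcommand{\zu}{z_{\max}}
\newcommand{\EMPH}[1]{\emph{\textcolor{red!50!black}{#1}}}

\begin{document}

\title{Linear-Time and Deterministic Approximation Schemes\\ for Hyperbolic TSP and Steiner Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every fixed $d\ge 2$, we compute $(1+\eps)$-approximations for TSP and Steiner tree in $d$-dimensional hyperbolic space in $2^{O(1/\eps^{d-1})}n$ expected time. A deterministic version takes the same time plus that of sorting the input, which is $O(n\log n)$ in general and $O(n)$ for point sets of diameter $O(\log n)$. The previous randomized bound was larger by a factor of $(\log n)^{2d(d-1)}$, and the previous deterministic bound was exponential in the diameter. As a special case we obtain deterministic $2^{O(1/\eps^{d-1})}n$-time schemes for both problems in Euclidean space, which answers a question of Kisfaludi-Bak, Nederlof and W\k{e}grzycki.

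The algorithm uses neither spanners nor a randomly shifted quadtree. Its dynamic program chooses its own cuts, from a set of candidates that grows with the level of the cell. A family of Lipschitz maps reduces general hyperbolic instances to instances of diameter $O(1/\eps)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Given $n$ points, the traveling salesman problem (TSP) asks for a shortest closed curve through them, and the Steiner tree problem asks for a shortest connected network containing them. In the Euclidean space $\IR^d$ of fixed dimension, approximation schemes for both problems go back to Arora~\cite{Arora96,Arora98} and Mitchell~\cite{Mitchell99}. Rao and Smith~\cite{RaoS98} used spanners to bring the dependence on $n$ down to $O(n\log n)$. For TSP, Bartal and Gottlieb~\cite{BartalG13} made it linear, with a factor of $2^{(1/\eps)^{O(d)}}$.

The best known dependence on $\eps$ is due to Kisfaludi-Bak, Nederlof and W\k{e}grzycki~\cite{KNW}. Their randomized scheme solves both problems in $2^{O(1/\eps^{d-1})}n+\poly(1/\eps)\,n\log n$ time, and derandomizing it costs a factor of $n^d$. They named a deterministic running time of $2^{O(1/\eps^{d-1})}n$ as the ideal for Euclidean TSP. M\"omke and Zhou~\cite{MZ} reached this bound for TSP with a randomized algorithm.

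Less is known in the hyperbolic space $\IH^d$, whose balls grow exponentially. Krauthgamer and Lee~\cite{KL} gave the first approximation scheme for TSP in this setting. Recently, Kisfaludi-Bak, Odak, Singh and Van Wordragen~\cite{KOSW} obtained randomized schemes for TSP and Steiner tree with running time $2^{O(1/\eps^{d-1})}n(\log n)^{2d(d-1)}$. Their deterministic version needs $2^{O(\diam(P)+1/\eps^{d-1})}n^{d+1}(\log n)^{2d(d-1)}$ time on a point set $P$. Light Steiner spanners have since been found for $d=2$, along with a $2^{\poly(1/\eps)}\poly(n)$-time scheme for TSP on hyperbolic surfaces of fixed genus~\cite{KW26}. To our knowledge, the following two questions from~\cite{KOSW} have remained open.

\begin{problem}\label{prob:linear}
Can the dependence on $n$ be made linear in $\IH^d$?
\end{problem}

\begin{problem}\label{prob:det}
Is there a deterministic scheme in $\IH^d$ with running time $2^{O(1/\eps^{d-1})}n^{O(1)}$, whatever the diameter of the input?
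\end{problem}

\subsection{Our results}

We answer both questions positively. As in the Euclidean linear-time schemes, we work on a real RAM with a floor operation; Section~\ref{sec:prelim} has the details.

\begin{theorem}\label{thm:main}
Fix $d\ge2$. Given $\eps>0$ and a set $P$ of $n$ points in $\IH^d$, a $(1+\eps)$-approximate tour and a $(1+\eps)$-approximate Steiner tree of $P$ can be computed
\begin{enumerate}[label=(\roman*)]
\item deterministically in time
\[2^{O(1/\eps^{d-1})}\,n+O\Bigl(n\cdot\min\Bigl\{\log n,\ \frac{\diam(P)}{\log n}\Bigr\}\Bigr),\]
\item in expected time $2^{O(1/\eps^{d-1})}\,n$, by a randomized algorithm that always meets the approximation guarantee.
\end{enumerate}
\end{theorem}

The second term in (i) is the cost of sorting the coordinates. It is $O(n)$ if $\diam(P)=O(\log n)$. For coordinates in fixed-point notation, it is at most proportional to the length of the input in $(\log n)$-bit words. We do not know how to remove it deterministically for all inputs, and Proposition~\ref{prop:barrier} describes an obstacle. In Euclidean space the term disappears, and we get the running time asked for in~\cite{KNW}.

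\begin{corollary}\label{cor:euclid}
For every fixed $d\ge2$, TSP and Steiner tree in $\IR^d$ have deterministic $(1+\eps)$-approximation algorithms with running time $2^{O(1/\eps^{d-1})}n$.
\end{corollary}

For Euclidean Steiner tree, we are not aware of this bound even with randomization.

Our dependence on $\eps$ is that of~\cite{KNW,KOSW}, where it is proved optimal for TSP under Gap-ETH. Refutations of ETH, and thus of Gap-ETH, have recently been announced; see the discussion by Bartlmae~\cite{Bartlmae}. Assuming only that 3-SAT has no $2^{n^\gamma}$-time algorithm with $\gamma<1$, he shows that the power $d-1$ cannot be lowered for Euclidean Steiner tree. This carries over to $\IH^d$ by scaling. Our algorithms do not depend on any such hypothesis.

\subsection{Overview of our techniques, comparison with earlier work}

\subparagraph{Precision that grows with the level.}
Arora's scheme pays for moving crossings to portals on each of about $\log n$ levels, and it compensates with $\log n$ times more portals per direction. Spanners~\cite{RaoS98,KNW} or an auxiliary tour~\cite{MZ} can remove this factor. We use a counting argument instead.

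Take the smallest cells to have size about $\opt/(nK)$, where $K$ does not depend on $n$. Then only $O(nK/2^\ell)$ cells of level $\ell$ are occupied. On level $\ell$ we work with relative precision $1/K_\ell$, where $K_\ell\approx K\ell^2$. The errors are summable, because $\sum_\ell 1/K_\ell=O(1/K)$. The extra work is summable too, because $\sum_\ell 2^{-\ell}K_\ell^{O(1)}=K^{O(1)}$.

\subparagraph{Replacing the random shift.}
The same budget lets the dynamic program try about $K_\ell$ cuts in every box of level $\ell$. Searching over cuts is an idea from the earliest schemes~\cite{Arora96,Mitchell99}. It meets two difficulties here.

First, the optimum may cross all of our candidate hyperplanes unusually often. We therefore read off the crossings on two random hyperplanes, one on each side of the candidate, and give a copy of the thin slab between them to both children. This randomness appears only in the analysis.

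Second, the sparsity-sensitive patching of~\cite{KNW}, which we use in small boxes, is analyzed there over all levels of one shifted quadtree. We turn that analysis into a potential function, so that it applies to one cut at a time. In boxes that are large in the hyperbolic sense, we use the non-uniform portals and the height-weighted crossing count of~\cite{KOSW}.

\subparagraph{Reducing the diameter.}
The above gives a deterministic running time of $2^{O(1/\eps^{d-1}+\diam(P))}n$, so diameter $O(1/\eps)$ comes for free. Following Krauthgamer and Lee~\cite{KL}, we split a general instance into pieces of such diameter that are joined like a tree. The pieces resemble the cells of the hyperbolic quadtree of~\cite{KW25}. What we add is that $O(1/\eps^2)$ fixed decompositions suffice. The proof maps the optimum onto each piece by a Lipschitz map and bounds the sum of the local stretch factors.

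\subsection{Organization of the paper}
Section~\ref{sec:pieces} gives the decomposition into pieces. Section~\ref{sec:boxes} defines boxes and portals, and Section~\ref{sec:structure} proves the structure theorem. The algorithms are assembled in Section~\ref{sec:algo}, and Section~\ref{sec:concl} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

Hidden constants depend only on $d$. We assume $\eps\le1/2$, and $\log$ has base $2$. Powers of two may have negative exponents. Input points are called \EMPH{terminals} and may coincide.

\subparagraph{The half-space model.}
A point of $\IH^d$ is a pair $p=(x,z)\in\IR^{d-1}\times\IR_{>0}$, and $z=z(p)$ is its \EMPH{height}. The length element is $ds=\|dp\|/z$, which gives
\[\dist(p,q)=2\,\arsinh\frac{\|p-q\|}{2\sqrt{z(p)z(q)}}.\]
We write $\len$ for hyperbolic length and $\len_\IR$ for Euclidean length. The maps $(x,z)\mapsto a\cdot(x+t,z)$ with $a>0$ are isometries. Hyperbolic balls are also Euclidean balls. Projection onto a ball does not increase hyperbolic distances, so any ball containing $P$ contains an optimal solution.

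\subparagraph{Solutions.}
A \EMPH{solution} for $P$ is a connected multigraph whose vertices are located at points of $\IH^d$ and include $P$. For TSP we also require all degrees to be even. Shortcutting an Euler tour then gives a tour of $P$ that is no longer. We treat both problems together, and all conditions on parities are to be ignored for Steiner tree. The minimum length of a solution is $\opt=\opt(P)$.

\subparagraph{Model of computation.}
We use a real RAM in which the floor function, $\lfloor\log x\rfloor$, $2^k$, bitwise operations and $\dist$ take constant time. Theorem~\ref{thm:main}(ii) also uses hashing of grid cells in constant expected time. Arithmetic on very long integers allows sorting in linear time~\cite{KR}, but we do not exploit this.

\subparagraph{Tools.}
The following fact is standard~\cite{BET,Chan}. One sorts the points in Z-order, by comparisons or by radix sort, and reads the quadtree off the sorted list.

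\begin{lemma}\label{lem:sort}
Given $n$ points with $w$-bit integer coordinates, one can sort them by each coordinate and build their compressed quadtree deterministically in $O(n\min\{\log n,1+w/\log n\})$ time.
\end{lemma}

For partitions $\alpha,\gamma$, let $\alpha\vee\gamma$ be their finest common coarsening; missing elements count as singletons.

\begin{theorem}[Bodlaender, Cygan, Kratsch and Nederlof~\cite{BCKN}]\label{thm:rank}
Let $\mathcal A$ be a list of weighted partitions of a non-empty set $B$. In deterministic time $2^{O(|B|)}|\mathcal A|^{O(1)}$ one can find a sublist $\mathcal A'$ of size at most $2^{|B|-1}$ with the following property. For every partition $\gamma$ of $B$, the minimum weight of an $\alpha$ with $\alpha\vee\gamma=\{B\}$ is the same in $\mathcal A'$ as in $\mathcal A$.
\end{theorem}

We also use four classical facts.
\begin{itemize}
\item A shortest Steiner tree for $k$ terminals in a graph with $m$ vertices can be found in $3^km^{O(1)}$ time~\cite{DW}.
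\item Euclidean minimum spanning trees have maximum degree $O(1)$.
\item Any $k$ points in a $(d-1)$-dimensional cube of side $\sigma$ have a spanning tree of length $O(\sigma k^{1-1/(d-1)})$~\cite{Few}.
\item If a vertex set $O$ has an even number of vertices in each component of a graph, then some set of edges has exactly $O$ as its set of odd-degree vertices. Such an edge set is an \EMPH{$O$-join}.
\end{itemize}

\section{Layers and Pieces}\label{sec:pieces}

In this section we apply an isometry so that each horizontal coordinate has minimum $0$ on $P$, and the largest of all coordinates is $1$. Then some terminal has height $1$, or two terminals differ by $1$ in a horizontal coordinate. In both cases the distance formula gives $\log(1/z(p))=O(\diam(P))$ for all $p\in P$.

For a half-open cube $I\subset\IR^{d-1}$, let $v_I(x,z)=\max\{z,\dist_\IR(x,I)\}$. This function is $1$-Lipschitz in the Euclidean metric. The normalization has the following consequence.

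\begin{observation}\label{obs:far}
If $I$ has side $b\le1/8$, then some terminal $p$ has $v_I(p)\ge2b$.
\end{observation}

\subsection{Counting tiles}

A \EMPH{tile} of level $m\le-3$ is a cube $I$ of the grid $2^m\IZ^{d-1}$. It is \EMPH{above} $p=(x,z)$ if $x\in I$ and $z<2^m$. For $S\subseteq P$, let $U(S)$ be the number of tiles above at least one point of $S$, and put $U=U(P)$. If the points of $S$ are added one by one, the new tiles of each point occupy an interval of levels. Hence, for every integer $H\ge1$,
\begin{equation}\label{eq:residue}
\text{the number of these tiles with level in a given class mod $H$ is within $|S|$ of } U(S)/H.
\end{equation}

\begin{lemma}\label{lem:tiles}
$U=O(\opt)$.
\end{lemma}
\begin{proof}
Let $G$ be an optimal solution, and let $I$ be a tile of side $b$ above a terminal. By Observation~\ref{obs:far}, $v_I$ takes on $G$ both a value below $b$ and a value of at least $2b$. So $G\cap\{v_I<2b\}$ has Euclidean length at least $b$, that is,
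\[\int_{G\cap\{v_I<2b\}}\frac zb\,ds\ge1.\]
A point of height $z$ satisfies $v_I<2b$ for $O(1)$ tiles of each side $b>z/2$, and for no smaller tiles. Summing over all tiles gives $U=O(\len(G))$.
\end{proof}

\begin{lemma}\label{lem:estimate}
With hashing, a number $\hat U$ with $U\le\hat U\le18(U+n)$ can be computed in $O(n)$ expected time.
\end{lemma}
\begin{proof}
Let $M\le U$ be the largest number of tiles above a single terminal, and let $\varphi(S)=U(S)+|S|+M$.

Given $S$ and a guess $g\ge|S|+M$, we run the following test with $H=\lceil g/|S|\rceil$. List the tiles above $S$ whose level is divisible by $H$, from the bottom up, and abort when more than $3|S|$ have been found. Each such level is obtained by hashing the tiles of the previous one together with the newly reached points. There are $O(|S|)$ such levels, so the test takes $O(|S|)$ expected time. By~\eqref{eq:residue}, $U(S)>2g$ if the test aborts, and $U(S)\le8g$ otherwise.

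Order $P$ at random, and let $S_i$ consist of the first $i$ points. Start with $g=0$. For $i=1,2,4,\dots$ and finally $i=n$, replace $g$ by $\max\{g,i+M\}$, and then double $g$ as long as the test on $S_i$ aborts. Each stage ends with $g\le\varphi(S_i)\le9g$. We output $\hat U=9g$, which satisfies the claimed bounds.

If stage $i$ follows stage $i'\ge i/2$, it runs $O(1+\log(\varphi(S_i)/\varphi(S_{i'})))$ tests. We bound this by backwards analysis~\cite{Seidel}. For $j\ge2$ we have $\varphi(S_j)\le\varphi(S_{j-1})+M+1\le2\varphi(S_{j-1})$, and hence
\[\ln\frac{\varphi(S_j)}{\varphi(S_{j-1})}\le2\cdot\frac{\varphi(S_j)-\varphi(S_{j-1})}{\varphi(S_j)}.\]
Given $S_j$, its last point is uniformly random, and $\sum_{p\in S_j}(\varphi(S_j)-\varphi(S_j\setminus\{p\}))\le\varphi(S_j)$. So the right side has expectation at most $2/j$. Thus each stage runs $O(1)$ tests in expectation, and the total expected time is $O(n)$.
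\end{proof}

\subsection{The shifted decomposition}

Let $D\ge8$ be a power of two and $H\ge D$ an integer. A \EMPH{shift} is a pair $(j,j')\in\{0,\dots,D-1\}^2$. For $k\ge1$, put $b_k=2^{-3-j-(k-1)H}$. \EMPH{Layer} $0$ is the region $z\ge b_1$, and it forms a single \EMPH{piece}. Layer $k\ge1$ is the region $b_{k+1}\le z<b_k$. Its pieces are the sets $I\times[b_{k+1},b_k)$, where $I$ is a half-open cube of the grid $b_k\bigl(\IZ^{d-1}+\frac{j'}D(1,\dots,1)\bigr)$.

We assign a list $Q_R$ of points to each piece $R$, from the lowest layer upwards. Initially $Q_R=P\cap R$. Suppose that $R$ is in layer $k\ge1$ and that $Q_R$ is non-empty. We pick any $q\in Q_R$ and create the \EMPH{gate} $g_R=(x(q),b_k)$. It is added to $Q_R$, and to the list of the piece of layer $k-1$ that contains it. By induction, every gate lies vertically above a terminal. A piece is \EMPH{used} if its list is non-empty.

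The gates connect the used pieces into a tree. So the union of solutions for the lists $Q_R$ is a solution for $P$. Each list has diameter $O(H)$. The cube $I$ of a used piece in layer $k\ge1$ meets a tile of side $b_k$ above a terminal, so~\eqref{eq:residue} bounds the number of used pieces by $O(U/H+n)$. Every gate lies in two lists, and all used pieces outside layer $0$ have $|Q_R|\ge2$. Therefore $\sum_{R\text{ used}}(|Q_R|-2)=n-2$, and
\begin{equation}\label{eq:sizes}
\sum_R|Q_R|=O(U/H+n),\qquad \sum_{R:\,|Q_R|\ge3}|Q_R|\le3n.
\end{equation}

\begin{theorem}\label{thm:pieces}
For some shift, $\sum_{R\text{ used}}\opt(Q_R)\le(1+O(1/D))\,\opt(P)$.
\end{theorem}
\begin{proof}
We show that the bound holds in expectation for a uniformly random shift.

\subparagraph{The maps.}
For the piece $R$ of layer $0$, let $f_R(x,z)=(x,\max\{z,b_1\})$. For a used piece $R=I\times[a,b)$ of another layer, let $\kappa(x)$ be the point of the closure of $I$ nearest to $x$. With $v=v_I(x,z)$ and $\tau=\min\{1,\max\{0,v/b-1\}\}$, put
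\[f_R(x,z)=\bigl((1-\tau)\kappa(x)+\tau\,x(g_R),\ \min\{b,\max\{a,v\}\}\bigr).\]
This map is $O(1)$-Lipschitz in the Euclidean metric. It is the identity on $R$, and it sends every point with $v\ge2b$ to $g_R$.

We have $Q_R\subseteq f_R(P)$. Indeed, terminals in $R$ are fixed. A gate on the floor of $R$ is the image of a terminal vertically below it. Finally, $g_R\in f_R(P)$ by Observation~\ref{obs:far}. So if $G$ is an optimal solution for $P$, then $\opt(Q_R)\le\len(f_R(G))$.

\subparagraph{The stretch.}
Where two Lipschitz curves agree, they have the same speed almost everywhere. Hence $\len(f_R(G))\le\int_Gs_R\,ds$, where
\[s_R(p)=\begin{cases}1&\text{if }p\in R,\\0&\text{if }v_I(p)\ge2b,\\O\bigl(z(p)/\max\{a,v_I(p)\}\bigr)&\text{otherwise.}\end{cases}\]
For layer $0$ we have $s_R=1$ on $R$ and $s_R\le z/b_1$ below it. We define $s_R$ by the same formula for unused pieces. It suffices to show that $\Ex\sum_Rs_R(p)\le1+O(1/D)$ for every fixed $p=(x,z)$.

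The piece containing $p$ contributes $1$. Each layer has $O(1)$ other pieces with $s_R(p)>0$, and there are three cases.
\begin{itemize}
\item A layer $k$ above $p$ contributes $O(z/b_{k+1})$, where $b_{k+1}>z$.
\item A layer $k$ below $p$ contributes only if $b_k\le z<2b_k$, and then it contributes $O(1)$.
\item Suppose that $p$ is in layer $k\ge1$, and let $y$ be the distance from $x$ to the nearest hyperplane of that layer's grid. The other pieces of the layer contribute $O(\min\{1,z/y\})$. For fixed $j$ we have $\Pr_{j'}[y\le\sqrt{zb_k}]=O(\sqrt{z/b_k}+1/D)$. So the expected contribution is $O(\sqrt{z/b_k}+1/D)$.
\end{itemize}
For fixed $j$, the expected sum is therefore at most
\[1+O(1/D)+O\Bigl(\sum_{k:\,b_k>z/2}\sqrt{z/b_k}\Bigr).\]
Since $H\ge D$, the numbers $b_k$ are distinct powers of two as $j$ and $k$ vary. The last sum thus totals $O(1)$ over all $j$, and its average is $O(1/D)$.
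\end{proof}

\section{Boxes and Portals}\label{sec:boxes}

This section and the next prepare the algorithm for one list $Q_R$. We call this list $P$ again, and assume that its points are not all equal. Let $r=\Theta(1/\eps)$ be a power of two that exceeds a sufficiently large constant. Hidden constants do not depend on $r$.

\subparagraph{Bounding box.}
Fix $p_0\in P$, and let $\Delta=\max_{p\in P}\dist(p_0,p)$, so that $\Delta\le\opt$. Let $\Lambda$ be the smallest power of two that is at least $8e^{2\Delta}$. Apply an isometry after which the ball of radius $\Delta$ around $p_0$ has Euclidean diameter $1/2$ and horizontal coordinates in $[0,1]$. Its lowest point then has height $1/(2e^{2\Delta}-2)\ge4/\Lambda$. Let $\zeta$ be this height rounded down to a multiple of $1/\Lambda$. The ball lies in
\[C_0=[0,1]^{d-1}\times[\zeta,\zeta+1],\qquad\text{and}\qquad(\zeta+1)/\zeta\le\Lambda.\]
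Curves in $C_0$ satisfy $\len_\IR/(\zeta+1)\le\len\le\len_\IR/\zeta$. Applied to the vertical diameter of the ball, this gives $1\le4(\zeta+1)\opt$.

\subparagraph{Levels and precision.}
For a power of two $\sigma\le1$, a half-open cube of the grid $\sigma\IZ^d$ is \EMPH{occupied} if it contains a terminal. Let $N(\sigma)$ be the number of occupied cubes, and let $W=\max_\sigma\sigma N(\sigma)$. Then $1\le W\le n$, and the maximum is attained with $\sigma\ge1/n$. Put $K=\Lambda r^d$, and let $u$ be the largest power of two that is at most $W/(nK)$. For \EMPH{levels} $\ell=0,\dots,\log(1/u)$, define
\[\sigma_\ell=2^\ell u,\qquad K_\ell=K\cdot2^{\lceil2\log(\ell+3)\rceil},\qquad\rho_\ell=\sigma_\ell/K_\ell,\qquad N_\ell=N(\sigma_\ell).\]
Since $K_{\ell+1}\le2K_\ell$, the number $\rho_{\ell+1}$ is a multiple of $\rho_\ell$. Moreover, $\sum_\ell1/K_\ell\le1/K$.

\begin{lemma}\label{lem:count}
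We have $N_\ell\le W/\sigma_\ell\le2nK/2^\ell$ and $r^{d-1}W/(\zeta K)=O(\opt/r)$.
\end{lemma}
\begin{proof}
The first claim follows from the definitions. For the second, take a closed curve through $P$ of Euclidean length at most $2(\zeta+1)\opt$, and cut it into arcs of Euclidean length at most $\sigma$. Each arc meets at most $2^d$ cubes of side $\sigma$. Hence $\sigma N(\sigma)\le2^d(2(\zeta+1)\opt+1)=O((\zeta+1)\opt)$, and so $W/\zeta=O(\Lambda\,\opt)$.
\end{proof}

\subsection{Boxes and cuts}

The level of a closed axis-parallel box $C\subseteq C_0$ is the smallest $\ell\ge0$ such that all its sides have length at most $\sigma_\ell$. From now on, \EMPH{box} means such a $C$ whose corners lie in $\rho_\ell\IZ^d$, whose sides have length at least $\sigma_\ell/6$, and whose side lengths differ by a factor of at most $3$. In particular, $C_0$ is a box. A box of level $\ell$ is \EMPH{live} if it meets the closure of an occupied cube of side $\sigma_\ell$. Boxes that are not live contain no terminals.

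Let $C$ have level $\ell\ge1$, and let axis $i$ carry its longest side, with ties broken by a fixed rule. Write $h_{i,t}$ for the hyperplane on which coordinate $i$ equals $t$. A \EMPH{cut} of $C$ is a set $C\cap h_{i,t}$, where $t$ is a multiple of $\rho_\ell$ in the middle third of that side. It splits $C$ into two \EMPH{children}, which are again boxes.

Let $\lambda(C)$ be the sum of the $d$ side lengths of $C$, and let $\theta=1-\frac1{3d}$. A child $C'$ of $C$ has $\lambda(C')\le\theta\lambda(C)$. So a chain of successive children has $O(1)$ boxes on each level.

Let $\zd(C)$ and $\zu(C)$ be the smallest and largest height in $C$. We call $C$ \EMPH{flat} if $\zu(C)\le4\zd(C)$. Children of flat boxes are flat. If $C$ is not flat, its vertical side is longer than $\frac34\zu(C)$. In that case $\zu(C)\le\frac43\sigma_\ell$ and $\zu(C)\le\lambda(C)$.

\subsection{Portal placement}

Let $F$ be a facet or a cut of a box of level $\ell$, and put $\sigma=\sigma_\ell$. Let $F[\delta]$ be the set of points of $F$ whose $d-1$ coordinates along $F$ are multiples of $\delta$. If $F$ is horizontal, let $\Pi_\ell(F)=F[\sigma/r]$. If $F$ is vertical, we use a version of the non-uniform portals of~\cite{KOSW}:
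\[\Pi_\ell(F)=F[\sigma/r]\ \cup\ \bigcup_{m\ge1}\bigl\{p\in F[\sigma2^{-m}/r]:\ z(p)\le2\sigma2^{-dm}\bigr\}.\]

\begin{definition}\label{def:simple}
A set $Y\subseteq F$ is \EMPH{$\ell$-simple} if one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $Y\subseteq\Pi_\ell(F)$;
\item $Y\subseteq F[\delta]$ and $|Y|\le(r^2\delta/\sigma)^{d-1}$ for some power of two $\delta\le\sigma$;
\item $Y\subseteq F[\rho_\ell]$ and $|Y|\le1$.
\end{enumerate}
A set $B\subseteq C$ of \EMPH{portals} is \EMPH{admissible} for a box $C$ of level $\ell$ if it is the union of two $\ell$-simple sets from each facet of $C$, and possibly of $\{p_0\}$.
\end{definition}

Type (b) is the trade-off of~\cite{KNW} between the number and the precision of portals. Type (c) handles single crossings.

\begin{lemma}\label{lem:portals}
A box of level $\ell$ has $2^{O(r^{d-1})}K_\ell^{O(1)}$ admissible sets, each of size $O(r^{d-1})$. If $Y\subseteq F$ is $\ell$-simple and $F'\subseteq F$ is a facet of a box of level $\ell'\le\ell$, then $Y\cap F'$ is $\ell'$-simple.
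\end{lemma}
\begin{proof}
The $m$-th set in the definition of $\Pi_\ell(F)$ has at most $(r2^m+1)^{d-2}\cdot2r2^{m-dm}=O(r^{d-1}2^{-m})$ points. Hence $|\Pi_\ell(F)|=O(r^{d-1})$.

In (b), we choose at most $k=(r^2\delta/\sigma)^{d-1}$ out of at most $M=(2\sigma/\delta)^{d-1}$ points, and $\sqrt{kM}=O(r^{d-1})$. Such a set has size at most $\min\{k,M\}\le\sqrt{kM}$. The number of choices is at most $2^M$ if $k\ge M$, and at most $(eM/k)^k$ otherwise. Both bounds are at most $e^{2\sqrt{kM}}$. Only $O(\log r)$ values of $\delta$ allow a non-empty set. Type (c) gives $K_\ell^{O(1)}$ sets. This proves the first statement.

For the second, let $a=\ell-\ell'$. In (a), a point with index $m\le a$ (the first set has index $0$) lies in $F'[\sigma_{\ell'}/r]$. A point with index $m>a$ satisfies the conditions for index $m-a$ on level $\ell'$. A set of type (b) keeps its type if $\delta\le\sigma_{\ell'}$, and has type (a) otherwise. Type (c) is preserved because $\rho_\ell$ is a multiple of $\rho_{\ell'}$.
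\end{proof}

\section{Structure Theorem}\label{sec:structure}

A \EMPH{dissection} is a binary tree of boxes with root $C_0$, in which exactly the live boxes of positive level are split, each along one of its cuts. We give each node $C$ an admissible set $B(C)$, with $B(C_0)=\{p_0\}$. If $C$ is split along $F$ into $C_1$ and $C_2$, we require
\begin{equation}\label{eq:glue}
Y:=B(C_1)\cap F=B(C_2)\cap F\qquad\text{and}\qquad B(C)=(B(C_1)\cup B(C_2))\setminus Y.
\end{equation}
Suppose that each leaf $C$ has a graph $G_C$ whose vertices include $B(C)$. For an inner node, we obtain $G_C$ by \EMPH{gluing}: take disjoint copies of $G_{C_1}$ and $G_{C_2}$, and identify the two copies of each point of $Y$.

\begin{definition}[$r$-simple solution]\label{def:rsimple}
A solution is \EMPH{$r$-simple} if it is the graph $G_{C_0}$ of a dissection whose leaves $C$ have graphs with geodesic edges of the following form.
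\begin{itemize}
\item If $C$ is live, then $G_C$ is a star that joins the center of $C$ to each point of $B(C)\cup(P\cap C)$. It is empty if this set is empty. For TSP, edges may be doubled.
\item Otherwise, $G_C$ consists of $B(C)$ and some \EMPH{items}, which share only portals. For TSP, the items are two copies of each edge between two portals. For Steiner tree there is one item for each $S\subseteq B(C)$: a shortest tree containing $S$ whose other vertices lie in $C\cap\rho_\ell\IZ^d$, where $\ell$ is the level of $C$.
\end{itemize}
\end{definition}

\begin{theorem}[Structure theorem]\label{thm:structure}
There is an $r$-simple solution of length at most $(1+O(1/r))\,\opt$.
\end{theorem}

The proof works with \EMPH{networks}. These are finite multigraphs in $C_0$ whose edges are Euclidean segments, measured by their hyperbolic length, and in which coinciding vertices are identified. A \EMPH{partial solution} in a box $C$ is a pair $(G,B)$ such that
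\begin{itemize}
\item $B$ is admissible, and $G$ is a network in $C$ whose vertices include $B\cup(P\cap C)$;
\item every component of $G$ meets $B$, and every vertex of odd degree lies in $B$.
\end{itemize}

\subsection{The potential}

Let $g(y)=\frac1{r(1+ry)}$. For a finite set $X\subset\IR^d$ and $\lambda>0$, let $\Psi_\lambda(X)$ be the maximum of $\sum_{pq\in T}g(\|p-q\|/\lambda)$ over all forests $T$ on $X$. Since $g$ is positive and decreasing, a Euclidean minimum spanning tree attains the maximum for every $\lambda$. We have the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item $0\le\Psi_\lambda(X)\le|X|/r$, and $\Psi_\lambda(X)$ is non-decreasing in $\lambda$.
\item If $X_1,X_2\subseteq X$ are disjoint, then $\Psi_\lambda(X_1)+\Psi_\lambda(X_2)\le\Psi_\lambda(X)$.
\item Adding a point to $X$ increases $\Psi_\lambda(X)$ by $O(1/r)$.
\item If $T$ is a minimum spanning tree of $X$ and $\lambda=\Theta(\sigma)$, then
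\[\sum_{e\in T}\min\Bigl\{\len_\IR(e),\frac{\sigma^2}{r^2\len_\IR(e)}\Bigr\}=O(\sigma)\cdot\bigl(\Psi_\lambda(X)-\Psi_{\theta\lambda}(X)\bigr).\]
\end{enumerate}
The first two are immediate. For (P3), delete the new point from a minimum spanning tree, where it has degree $O(1)$. Property (P4) follows from
\[g(y)-g(y/\theta)=\frac{(1/\theta-1)y}{(1+ry)(1+ry/\theta)}=\Omega\bigl(\min\{y,1/(r^2y)\}\bigr).\]

For a network $G$ in a box $C$ with $\lambda=\lambda(C)$, define
\[\Phi(C,G)=\begin{cases}\displaystyle\frac1{\zd(C)}\sum_{i=1}^d\int\Psi_\lambda(G\cap h_{i,t})\,dt&\text{if $C$ is flat,}\\[3ex]\displaystyle\frac{4d}r\int_G\bigl(3-(z/\lambda)^{1/d}\bigr)\,ds&\text{otherwise.}\end{cases}\]
Let $\Phi^-(C,G)$ be the same expression with $\theta\lambda$ in place of $\lambda$. The set $G\cap h_{i,t}$ is finite for almost all $t$. We will use that for every non-negative function $\psi$,
\begin{equation}\label{eq:coarea}
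\int\sum_{p\in G\cap h_{i,t}}\psi(p)\,dt\le\int_G\psi\,\|dp\|=\int_G\psi\,z\,ds.
\end{equation}

\begin{lemma}\label{lem:potential}
We have $0\le\Phi(C,G)=O(\len(G)/r)$, and adding edges of total length $x$ to $G$ increases $\Phi(C,G)$ by $O(x/r)$. If $C_1,C_2$ are the children of a cut of $C$, and $G_L\subseteq C_1$ and $G_R\subseteq C_2$ are disjoint parts of $G$, then
\[\Phi(C_1,G_L)+\Phi(C_2,G_R)\le\Phi^-(C,G).\]
\end{lemma}
\begin{proof}
Let $C$ be flat. By (P1) and~\eqref{eq:coarea}, $\Phi(C,G)\le\frac{4d}r\len(G)$. The claim about added edges follows in the same way from (P3). The last claim follows from (P1) and (P2), since both children are flat, with $\lambda(C_a)\le\theta\lambda$ and $\zd(C_a)\ge\zd(C)$.

If $C$ is not flat, then $z\le\lambda$ on $C$, and the first two claims are clear. The integrand $3-(z/(\theta\lambda))^{1/d}$ of $\Phi^-$ is at least $1$, which covers a flat child by the bound just proved. It is also at least the integrand of a child that is not flat.
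\end{proof}

\subsection{Patching one cut}

\begin{lemma}\label{lem:patch}
Let $F$ be a cut of a box $C$ of level $\ell$, let $\sigma=\sigma_\ell$ and $\lambda=\lambda(C)$, and let $X\subset F$ be finite. There are an $\ell$-simple set $Y\subseteq F$ and a network $A$ in $F$ whose vertices include $X\cup Y$, such that each component of $A$ meets both $X$ and $Y$, and
\[\len(A)=\begin{cases}\displaystyle O\Bigl(\frac\sigma{\zd(C)}\bigl(\Psi_\lambda(X)-\Psi_{\theta\lambda}(X)\bigr)+\frac{|X|\rho_\ell}\zeta\Bigr)&\text{if $C$ is flat,}\\[2ex]\displaystyle O\Bigl(\frac1r\sum_{p\in X}(\sigma/z(p))^{1-1/d}\Bigr)&\text{otherwise.}\end{cases}\]
\end{lemma}
\begin{proof}
We may assume $X\neq\emptyset$. For $\delta\le\sigma/6$, every point of $F$ is within $\delta$, in each coordinate, of a point of $F[\delta]$. \EMPH{Snapping} a point to $F[\delta]$ means adding the segment to such a point, and putting that point in $Y$.

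\subparagraph{Flat boxes.}
Let $T$ be a minimum spanning tree of $X$. We put in $A$ the edges of $T$ of Euclidean length at most $\sigma/r$; property (P4) pays for them. They form $k$ components at pairwise distance more than $\sigma/r$, so $k=O(r^{d-1})$. Choose a representative in each component. If $k=1$, snap it to $F[\rho_\ell]$. This costs $O(\rho_\ell/\zeta)$ and gives type (c).

If $k\ge2$, let $\delta$ be the smallest power of two with $k\le(r^2\delta/\sigma)^{d-1}$. Then $\delta=O(\sigma k^{1/(d-1)}/r^2)=O(\sigma/r)$. Snapping the representatives to $F[\delta]$ gives type (b), at Euclidean cost $O(k\delta)$. The $k-1$ remaining edges of $T$ are no longer in total than a minimum spanning tree of the representatives, which has length $O(\sigma k^{1-1/(d-1)})$. By the Cauchy--Schwarz inequality, these edges satisfy
\[\sum_e\frac{\sigma^2}{r^2\len_\IR(e)}\ge\frac{\sigma^2}{r^2}\cdot\frac{(k-1)^2}{\sum_e\len_\IR(e)}=\Omega\Bigl(\frac{\sigma k^{1+1/(d-1)}}{r^2}\Bigr)=\Omega(k\delta).\]
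So (P4) also pays for the snapping. Dividing by $\zd(C)$ bounds the hyperbolic length.

\subparagraph{Other boxes.}
We snap each $p\in X$ to a point of $\Pi_\ell(F)$. If $F$ is horizontal, its height is $\Theta(\sigma)$, and snapping to $F[\sigma/r]$ costs $O(1/r)$.

Let $F$ be vertical, and put $z=z(p)$ and $m^*=\lfloor(\log r)/(d-1)\rfloor$. Let $m$ be the largest integer in $[1,m^*]$ with $z\le\sigma2^{-dm}$, or $m=0$ if there is none. Snap $p$ to a point $q\in F[\delta]$, where $\delta=\sigma2^{-m}/r$. Since $m\le m^*$, we have $\delta\le\sigma2^{-dm}$. So if $m\ge1$, then $z(q)\le z+\delta\le2\sigma2^{-dm}$. In all cases $q\in\Pi_\ell(F)$.

The segment $pq$ has length $O(\ln(1+\delta/z))$. Indeed, $z(q)\ge\max\{\delta,z-\delta\}\ge z/2$, which settles the case $z\ge\delta/2$. If $z<\delta/2$, then $z(q)=\delta$, and the segment is at most $2\sqrt d$ times as long as its vertical projection.

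If $m<m^*$, then $z>\sigma2^{-d(m+1)}$, and so $\delta/z\le\frac2r(\sigma/z)^{1-1/d}$. If $m=m^*$, then $\delta\le2\sigma r^{-d/(d-1)}$, and so $\ln(1+\delta/z)\le2(\delta/z)^{1-1/d}\le\frac4r(\sigma/z)^{1-1/d}$.
\end{proof}

\subsection{Choosing a cut}

Let $V(C,G)=\len(G)+2c\,\Phi(C,G)$, where the constant $c=c(d)$ is fixed in~\eqref{eq:added} below.

\begin{lemma}\label{lem:cut}
Let $(G,B)$ be a partial solution in a box $C$ of level $\ell\ge1$. There is a cut of $C$, with children $C_1,C_2$, and there are partial solutions $(G_1,B_1)$ and $(G_2,B_2)$ in them such that:
\begin{enumerate}[label=(\roman*)]
\item The sets $B,B_1,B_2$ satisfy~\eqref{eq:glue}.
\item The graph $G'$ glued from $G_1$ and $G_2$ has the same odd-degree vertices as $G$. Each of its components meets $B$, and portals connected in $G$ are connected in $G'$.
\item $V(C_1,G_1)+V(C_2,G_2)\le(1+O(\Lambda/K_\ell))\,V(C,G)$.
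\end{enumerate}
\end{lemma}
\begin{proof}
Write $\sigma=\sigma_\ell$ and $\rho=\rho_\ell$, and let $i$ be the axis to be cut. There are at least $K_\ell/6-1$ cut positions $t$. Discard those for which $h_{i,t}$ is within distance $\rho$ of a point of $B$. This removes at most $3|B|=O(r^{d-1})$ positions. Since $K_\ell\ge r^d$, at least $K_\ell/8$ remain.

Choose $t$ uniformly among them, choose $\tau$ uniformly in $(0,\rho)$, and put $t_\pm=t\pm\tau$. Each of $t_-$ and $t_+$ has density at most $8/\sigma$. A fixed point lies in the slab between $h_{i,t_-}$ and $h_{i,t_+}$ with probability $O(1/K_\ell)$. Almost surely, these two hyperplanes contain no vertex of $G$.

\subparagraph{Construction.}
Let $F=C\cap h_{i,t}$, and let $C_1$ be the child on the side of $t_-$. Subdivide $G$ where it crosses the three hyperplanes. Put $X_\pm=G\cap h_{i,t_\pm}$ and $X=X_-\cup X_+$. The network splits into the part $G_M$ in the slab and the outer parts $G_L\subseteq C_1$ and $G_R\subseteq C_2$.

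Let $\bar p$ be the orthogonal projection of $p$ to $F$, and let $\kappa_a$ be the Euclidean nearest-point map onto $C_a$. Apply Lemma~\ref{lem:patch} separately to the projections of $X_-$ and $X_+$. Let $A$ be the union of the two resulting networks, and $Y$ the union of the two simple sets. Define
\begin{align*}
E_1&=\kappa_1(G_M)\cup\{p\bar p:p\in X_-\}\cup A,&G_1&=G_L\cup E_1,\\
E_2&=\kappa_2(G_M)\cup\{p\bar p:p\in X_+\}\cup A,&G_2&=G_R\cup E_2,
\end{align*}
and $B_a=(B\cap C_a)\cup Y$. The sets $B_a$ are admissible by Lemma~\ref{lem:portals}, and (i) holds because $B$ avoids the slab. The map $\kappa_a$ fixes $C_a$, so all terminals in $C_a$ are vertices of $G_a$.

\subparagraph{Connectivity.}
Let $E'$ be glued from $E_1$ and $E_2$ along $Y$. We regard $X_-$ as vertices of $E_1$ and $X_+$ as vertices of $E_2$. For $p\in X$, the vertex $\kappa_a(p)$ is connected in $E_a$ to $\bar p$, and from there through $A$ to a point of $Y$ that does not depend on $a$. So $\kappa_1(p)$ and $\kappa_2(p)$ are connected in $E'$.

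Every component $Z$ of $G_M$ meets $X$, because every component of $G$ meets $B$ and the slab avoids $B$. Hence $\kappa_1(Z)$ and $\kappa_2(Z)$ lie in one component of $E'$, and this component contains $Z\cap X$. Also, every component of $E'$ meets $X$. Now $G'$ arises from $G$ by replacing $G_M$ with $E'$, so the connectivity claims in (ii) follow. Since $G_a$ is attached to the rest of $G'$ only at $Y$, each component of $G_a$ meets $B_a$.

\subparagraph{Parity.}
The odd-degree vertices of $G_M$ form a set $O_M\subseteq X$ with an even number of points in each component of $G_M$. By the previous step, $O_M$ also has an even number of points in each component of $E'$. The same holds for the set $O'$ of odd-degree vertices of $E'$. Duplicate the edges of an $(O_M\triangle O')$-join of $E'$, each on its own side. This at most doubles the lengths of $E_1$ and $E_2$. Afterwards $G'$ has the same odd-degree vertices as $G$, and those of $G_a$ lie in $B_a$. So (ii) holds, and both pairs $(G_a,B_a)$ are partial solutions.

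\subparagraph{Cost.}
The copies of $G_M$ have expected Euclidean length $O(\len_\IR(G)/K_\ell)$. By~\eqref{eq:coarea} we have $\Ex|X|=O(\len_\IR(G)/\sigma)$, so the same bound holds for $\rho\,\Ex|X|$. Moreover, $\len_\IR(G)/\zeta\le\Lambda\,\len(G)$. Hence the copies of $G_M$, the segments $p\bar p$, and the term $|X|\rho/\zeta$ of Lemma~\ref{lem:patch} together cost $O(\Lambda/K_\ell)\len(G)$ in expectation.

Let $\partial=\Phi(C,G)-\Phi^-(C,G)\ge0$. If $C$ is flat, the remaining expected length of $A$ is at most
\[\frac8\sigma\int O\Bigl(\frac\sigma{\zd(C)}\Bigr)\bigl(\Psi_\lambda-\Psi_{\theta\lambda}\bigr)(G\cap h_{i,t'})\,dt'=O(\partial).\]
If $C$ is not flat, then $z(\bar p)=\Theta(z(p))$ for $p\in X$. By~\eqref{eq:coarea}, the expected length of $A$ is at most
\[\frac8\sigma\int_GO\Bigl(\frac1r\Bigr)(\sigma/z)^{1-1/d}\,z\,ds=O\Bigl(\frac1r\Bigr)\int_G(z/\lambda)^{1/d}\,ds=O(\partial).\]
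So for a constant $c$ that depends only on $d$,
\begin{equation}\label{eq:added}
\Ex[\len(E_1)+\len(E_2)]\le c\,\partial+O(\Lambda/K_\ell)\len(G).
\end{equation}
Since $r$ is large, Lemma~\ref{lem:potential} shows that adding $E_a$ increases $2c\,\Phi$ by at most $\len(E_a)$. The same lemma then gives
\[V(C_1,G_1)+V(C_2,G_2)\le\len(G)+2c\,\Phi^-(C,G)+2(\len(E_1)+\len(E_2)).\]
By~\eqref{eq:added}, the right side has expectation at most $V(C,G)+O(\Lambda/K_\ell)\len(G)$. Some choice of $t$ and $\tau$ thus satisfies (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Subdivide an optimal solution finely and straighten its edges. This gives a network $G$ in $C_0$ of length at most $(1+1/r)\opt$, and $(G,\{p_0\})$ is a partial solution. Apply Lemma~\ref{lem:cut} recursively to all live boxes of positive level. By (ii), the graph glued from the leaves is a solution. Every root-to-leaf path has $O(1)$ boxes on each level. So by (iii), this solution has length at most
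\[\exp\Bigl(O\Bigl(\sum_\ell\Lambda/K_\ell\Bigr)\Bigr)V(C_0,G)=(1+O(1/r))\,\opt.\]

It remains to bring the leaves into the required form. The dissection has $O(N_\ell)$ live boxes of level $\ell$. Indeed, they have volume $\Omega(\sigma_\ell^d)$, they lie within distance $O(\sigma_\ell)$ of occupied cubes, and they cover each point $O(1)$ times.

In each live leaf, replace the network by the star. For TSP, use one edge for each odd-degree portal and two edges for every other point. This preserves connectivity and parities. There are $O(n)$ live leaves, and each terminal lies in $O(1)$ of them. So the stars have total length $O(nr^{d-1}u/\zeta)=O(r^{d-1}W/(\zeta K))$.

The other leaves contain no terminals. For TSP, take an Euler tour of the whole solution, and shortcut all non-portal vertices of these leaves. The tour changes leaves only at portals, so every new edge joins two portals of one leaf. Delete loops, and delete pairs of parallel edges while more than two copies remain. The length does not increase.

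For Steiner tree, consider a component in such a leaf of level $\ell$, with portal set $S$. It can be pruned and shortcut to a tree on $O(|S|)$ vertices. Moving its non-portal vertices to $C\cap\rho_\ell\IZ^d$ costs $O(|S|\rho_\ell/\zeta)$, and the item of $S$ is no longer than the result. Charging each leaf to its live parent, the total increase is
\[O\Bigl(\frac{r^{d-1}}\zeta\sum_\ell N_\ell\rho_\ell\Bigr)=O\Bigl(\frac{r^{d-1}W}\zeta\sum_\ell\frac1{K_\ell}\Bigr)=O\Bigl(\frac{r^{d-1}W}{\zeta K}\Bigr).\]
By Lemma~\ref{lem:count}, both increases are $O(\opt/r)$.
\end{proof}

\section{Approximation Algorithm and its Time Complexity}\label{sec:algo}

\subsection{Instances of small diameter}

\begin{theorem}\label{thm:small}
TSP and Steiner tree for $n$ points $P\subset\IH^d$ can be $(1+\eps)$-approximated deterministically in $2^{O(1/\eps^{d-1}+\diam(P))}n$ time.
\end{theorem}
\begin{proof}
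We compute a solution that is no longer than any $r$-simple solution. By Theorem~\ref{thm:structure}, this suffices.

\subparagraph{Listing the boxes.}
Only cubes of side at least $1/n$ matter for $W$, so Lemma~\ref{lem:sort} gives $W$ in $O(n)$ time. Here and below, heights are stored relative to $\lfloor\zeta\rfloor$. We list the occupied cubes of all levels from the bottom up, in time $O(n+\sum_\ell N_\ell)=O(nK)$.

Each occupied cube of level $\ell$ generates the $K_\ell^{O(1)}$ boxes of that level that meet its closure, together with the children of all their cuts. In units of $\rho_0$, all corners have integer coordinates of size $O(nK^2)$. So one radix sort merges duplicates, tells which children are live, and links them to their parents. For the live boxes of level $0$, we also list the terminals they contain.

\subparagraph{Tables.}
A \EMPH{state} is a triple $(C,B,O)$, where $C$ is a listed box, $B$ is admissible for $C$, and $O\subseteq B$. For Steiner tree we omit $O$. The table of the state is a list of weighted partitions $(\alpha,w)$ of $B$. Each entry stands for a graph of length $w$, stored by pointers, with the following properties. Its vertices include $B\cup(P\cap C)$, each of its components meets $B$, its components induce the partition $\alpha$, and its odd-degree vertices are $O$. After every step below, we shrink the table by Theorem~\ref{thm:rank}.
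\begin{itemize}
\item For a live box of level $0$, we enter the star with odd-degree vertices $O$, if it exists and has these properties.
\item For a box that is not live, we start with the edgeless graph on $B$ and process the items one at a time, for all $O$ simultaneously. Each entry is kept both with and without the current item. There are $2^{O(|B|)}$ items, and the Dreyfus--Wagner algorithm computes each in $2^{O(|B|)}K_\ell^{O(1)}$ time.
\item For a live box of positive level, we try every cut and every pair of states $(C_1,B_1,O_1)$ and $(C_2,B_2,O_2)$ of its children that satisfy~\eqref{eq:glue} and $O=O_1\triangle O_2$. For each pair of entries $(\alpha_1,w_1)$ and $(\alpha_2,w_2)$, we form $\alpha_1\vee\alpha_2$. Unless one of its classes lies inside $Y$, we enter its restriction to $B$ with weight $w_1+w_2$.
\end{itemize}
The output is the lightest entry of the state $(C_0,\{p_0\},\emptyset)$. By the properties above, it is a solution.

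\subparagraph{Correctness.}
Fix an $r$-simple solution and a node $C$ of its dissection, and put $B=B(C)$. Every component of $G_C$ meets $B$, and the odd-degree vertices of $G_C$ form a set $O\subseteq B$. If $B=\emptyset$, then $G_C$ is empty and the table contains the empty graph. Otherwise, let $\alpha$ be the partition that $G_C$ induces on $B$. We claim that for every $\gamma$ with $\alpha\vee\gamma=\{B\}$, the table of $(C,B,O)$ has an entry $(\alpha',w)$ with $\alpha'\vee\gamma=\{B\}$ and $w\le\len(G_C)$.

For a live leaf this is clear. For another leaf, apply Theorem~\ref{thm:rank} after each item, to the join of $\gamma$ with the items of $G_C$ that are still to come.

For an inner node, let $\alpha_1$ and $\alpha_2$ be the partitions of the children. Then $\alpha_1\vee\alpha_2\vee\gamma$ has a single class. Apply the claim to $C_1$ with the restriction of $\alpha_2\vee\gamma$ to $B_1$, and obtain $\alpha_1'$. Then apply it to $C_2$ with the restriction of $\alpha_1'\vee\gamma$ to $B_2$, and obtain $\alpha_2'$. A child without portals uses the empty entry. The join $\alpha_1'\vee\alpha_2'\vee\gamma$ still has a single class, so no class of $\alpha_1'\vee\alpha_2'$ lies inside $Y$. The pair is therefore entered, and shrinking the table keeps an equally good entry. This proves the claim, and we apply it at the root.

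\subparagraph{Time complexity.}
By Lemma~\ref{lem:portals} and Theorem~\ref{thm:rank}, a live box of level $\ell$ takes $2^{O(r^{d-1})}K_\ell^{O(1)}$ time, including its children that are not live. The stars take $2^{O(r^{d-1})}K^{O(1)}$ further time per terminal. By Lemma~\ref{lem:count}, the total is
\[2^{O(r^{d-1})}\Bigl(nK^{O(1)}+\sum_\ell N_\ell K_\ell^{O(1)}\Bigr)\le2^{O(r^{d-1})}K^{O(1)}\,n\sum_{\ell\ge0}\frac{(\ell+3)^{O(1)}}{2^\ell}.\]
The series converges, and $K=2^{O(\diam(P))}r^d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:euclid}]
By a Euclidean similarity, move the input into the ball of radius $\eps$ around $(0,\dots,0,1)$, and regard it as a subset of $\IH^d$. Then $\Delta=O(\eps)$, so $\zeta=\Omega(1/\eps)$. The normalization of Section~\ref{sec:boxes} is another similarity, and $\dist(p,q)=(1\pm O(\eps))\|p-q\|/\zeta$ on $C_0$. The box $C_0$ contains all vertices of the output, and optimal solutions for both metrics. So Theorem~\ref{thm:small} returns a Euclidean $(1+O(\eps))$-approximation.
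\end{proof}

\subsection{General instances}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalize $P$ as in Section~\ref{sec:pieces}, and let $D=\Theta(1/\eps)$ be a power of two with $D\ge8$.

In \textit{Step 1}, we find $\hat U$ with $U\le\hat U\le18(U+n)$. For (ii), we use Lemma~\ref{lem:estimate}. For (i), let $\mu$ be the largest power of two that is at most $\min_{p\in P}z(p)/D$. We apply Lemma~\ref{lem:sort} to the vectors $\lfloor x(p)/\mu\rfloor$, whose entries have $O(\diam(P)+\log D)$ bits. A bottom-up pass finds the lowest terminal in each subtree of the compressed quadtree. Each edge of this tree represents an interval of levels, so we can count the tiles above $P$ exactly in $O(n)$ time. This step takes $O(n\log D)$ time plus the second term of (i).

In \textit{Step 2}, we put $H=\max\{D,\lceil\hat U/(nD)\rceil\}$ and build the lists $Q_R$ for each of the $D^2$ shifts. Since $U/H\le nD$, there are $O(nD)$ relevant layers, and by~\eqref{eq:sizes} the lists have total size $O(nD)$. We distribute the terminals into layers by bucket sort and process the layers from the bottom up.

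For (ii), the points of a layer are grouped into pieces by hashing. For (i), we keep the points of the current layer sorted by each entry of $\lfloor x/\mu\rfloor$. These orders are obtained by merging the presorted terminals of the layer with the gates from below, which inherit their order from the previous layer. All grid hyperplanes lie at multiples of $\mu$. So a scan ranks the occupied grid intervals along each axis, and a radix sort of the rank vectors groups the points. Each shift takes $O(nD)$ time.

In \textit{Step 3}, we solve the pieces, and we return the shortest union of solutions over all shifts. Consider the shift from Theorem~\ref{thm:pieces}.

If $H=D$, all lists have diameter $O(1/\eps)$, and we apply Theorem~\ref{thm:small} to each of them. Since $d\ge2$, this takes $2^{O(1/\eps^{d-1})}n$ time in total. The union has length at most $(1+\eps)(1+O(1/D))\opt$.

If $H>D$, we connect each list by a star centered at one of its points, with doubled edges for TSP. This is optimal when $|Q_R|\le2$. By~\eqref{eq:sizes}, the other stars have total length $O(Hn)=O(\hat U/D)$. In this case $\hat U>nD^2\ge64n$, so $\hat U=O(U)=O(\opt)$ by Lemma~\ref{lem:tiles}. The union has length at most $(1+O(1/D))\opt$.

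Finally, we extract a tour or a tree in linear time, and we rescale $\eps$ by a constant. In (ii), the random choices affect the running time and the value of $\hat U$, but the analysis holds for every outcome.
\end{proof}

\section{Conclusion}\label{sec:concl}

Hyperbolic TSP and Steiner tree now have the same randomized running time as the fastest scheme for Euclidean TSP. In Euclidean space, and in hyperbolic space for diameter $O(\log n)$, this running time needs no randomness. For larger diameter our deterministic bound falls short of linear by the cost of sorting. The reason is that such instances can encode long integers.

\begin{proposition}\label{prop:barrier}
Suppose that TSP in $\IH^2$ has a deterministic linear-time $6/5$-approximation algorithm. Then, given two orderings of the same $n$ distinct $w$-bit integers, one can match the equal elements deterministically in $O(n)$ time, for every $w$.
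\end{proposition}
\begin{proof}
For each element $a$ of either list, create the point $(a,2^{-4w})$. Points with different values are at distance between $8w\ln2$ and $10w\ln2$, so $\opt\le10wn\ln2$. In a $6/5$-approximate tour, at most $3n/2$ of the $2n$ edges join different values. The other edges match at least half of the pairs. Remove these pairs and repeat.
\end{proof}

This is not a lower bound. However, we know of no such matching algorithm that uses linear space and only integers of $O(w+\log n)$ bits. We close with three questions.
\begin{itemize}
\item Does the converse of Proposition~\ref{prop:barrier} hold? That is, can the sorting term be removed if equal integers can be grouped deterministically in linear time?
\item Can the exponent $1/\eps^{d-1}$ be lowered by an unbounded factor, in view of the announced refutations of ETH?
\item Does level-dependent precision give linear-time schemes for other problems whose solutions are connected networks, such as Steiner forest or prize-collecting TSP?
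\end{itemize}

\begin{thebibliography}{99}\small

\bibitem{Arora96} S.~Arora. Polynomial time approximation schemes for Euclidean TSP and other geometric problems. In \emph{Proc. 37th FOCS}, pages 2--11, 1996.

\bibitem{Arora98} S.~Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. \emph{J. ACM}, 45(5):753--782, 1998.

\bibitem{BartalG13} Y.~Bartal and L.-A. Gottlieb. A linear time approximation scheme for Euclidean TSP. In \emph{Proc. 54th FOCS}, pages 698--706, 2013.

\bibitem{Bartlmae} S.~Bartlmae. Inapproximability of Euclidean Steiner tree. arXiv:2611.24611, 2026.

\bibitem{BET} M.~Bern, D.~Eppstein, and S.-H. Teng. Parallel construction of quadtrees and quality triangulations. \emph{Int. J. Comput. Geom. Appl.}, 9(6):517--532, 1999.

\bibitem{BCKN} H.~L. Bodlaender, M.~Cygan, S.~Kratsch, and J.~Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. \emph{Inf. Comput.}, 243:86--111, 2015.

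\bibitem{Chan} T.~M. Chan. Well-separated pair decomposition in linear time? \emph{Inf. Process. Lett.}, 107(5):138--141, 2008.

\bibitem{DW} S.~E. Dreyfus and R.~A. Wagner. The Steiner problem in graphs. \emph{Networks}, 1(3):195--207, 1971.

\bibitem{Few} L.~Few. The shortest path and the shortest road through $n$ points. \emph{Mathematika}, 2(2):141--144, 1955.

\bibitem{KR} D.~Kirkpatrick and S.~Reisch. Upper bounds for sorting integers on random access machines. \emph{Theor. Comput. Sci.}, 28:263--276, 1984.

\bibitem{KNW} S.~Kisfaludi-Bak, J.~Nederlof, and K.~W\k{e}grzycki. A Gap-ETH-tight approximation scheme for Euclidean TSP. \emph{J. ACM}, 72(6), 2025.

\bibitem{KOSW} S.~Kisfaludi-Bak, S.~Odak, S.~Singh, and G.~van Wordragen. Gap-ETH-tight algorithms for hyperbolic TSP and Steiner tree. arXiv:2603.09834, 2026.

\bibitem{KW25} S.~Kisfaludi-Bak and G.~van Wordragen. A quadtree, a Steiner spanner, and approximate nearest neighbours in hyperbolic space. \emph{J. Comput. Geom.}, 16(2):145--174, 2025.

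\bibitem{KW26} S.~Kisfaludi-Bak and G.~van Wordragen. Fast thick-thin decomposition for sparse spanners on hyperbolic surfaces. arXiv:2608.04585, 2026.

\bibitem{KL} R.~Krauthgamer and J.~R. Lee. Algorithms on negatively curved spaces. In \emph{Proc. 47th FOCS}, pages 119--132, 2006.

\bibitem{Mitchell99} J.~S.~B. Mitchell. Guillotine subdivisions approximate polygonal subdivisions: A simple polynomial-time approximation scheme for geometric TSP, $k$-MST, and related problems. \emph{SIAM J. Comput.}, 28(4):1298--1309, 1999.

\bibitem{MZ} T.~M\"omke and H.~Zhou. A linear time Gap-ETH-tight approximation scheme for Euclidean TSP. arXiv:2411.02585, 2024.

\bibitem{RaoS98} S.~Rao and W.~D. Smith. Approximating geometrical graphs via ``spanners'' and ``banyans''. In \emph{Proc. 30th STOC}, pages 540--550, 1998.

\bibitem{Seidel} R.~Seidel. Backwards analysis of randomized geometric algorithms. In \emph{New Trends in Discrete and Computational Geometry}, pages 37--67. Springer, 1993.

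\end{thebibliography}

\end{document}
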